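\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\R}{\mathbb{R}}
\newcommand{\om}{\Omega}
\newcommand{\lm}{\lambda}
\newcommand{\pa}{\partial}
\newcommand{\ino}{\int_{\Omega}}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\un}[1]{\underline{#1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Supercritical Mean Field Equations and the torsion function]
{Supercritical Mean Field Equations on thin domains: a short proof via the torsion function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bartolucci and De Marchis showed that the Mean Field Equation of Onsager's vortex theory is solvable
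beyond the critical value $8\pi$ on thin domains, and in particular on convex domains with large
isoperimetric ratio. We give a short proof of their theorem, with better constants.
One application of Schauder's theorem yields a solution for every $\lm\leq |\om|/(e\tau)$, where $\tau$
is the maximum of the torsion function of $\om$. Both parts of the theorem then follow by comparing the
torsion function with a quadratic polynomial. The same quantity controls non degeneracy and uniqueness.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Onsager's statistical theory of point vortices \cite{On} leads, in the mean field limit
\cite{clmp1}, \cite{clmp2}, \cite{K}, to the problem
$$
\left\{\begin{array}{ll}
-\Delta u=\lm\,\dfrac{e^u}{\ino e^u} & \mbox{in }\om,\\[2mm]
u=0 & \mbox{on }\pa\om,
\end{array}\right.\qquad\qquad P(\lm,\om)
$$
where $\om\subset\R^2$ is the region occupied by the fluid and $-\lm$ is the inverse temperature.
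This is the Euler--Lagrange equation of
$$
F_\lm(u)=\frac12\ino|\nabla u|^2-\lm\log\ino e^u,\qquad u\in H^1_0(\om).
$$
By the Moser--Trudinger inequality \cite{Mo}, $F_\lm$ has a minimizer when $\lm<8\pi$. In the
supercritical regime $\lm>8\pi$ it is unbounded from below, and solvability depends on the shape of $\om$.
We first fix the class of domains and the notion of solution.

\begin{definition}\label{def}
A bounded domain $\om\subset\R^2$ is \emph{admissible} if every continuous function on $\pa\om$ has a
harmonic extension in $C^2(\om)\cap C^0(\ov\om)$. By a \emph{solution} of $P(\lm,\om)$ we mean a classical
solution $u\in C^2(\om)\cap C^0(\ov\om)$.
\end{definition}

Domains bounded by a rectifiable Jordan curve, which are called \emph{simple} in \cite{BDM}, are admissible
\cite[\S 2.8]{GT}. They include all bounded convex domains. We write $|\om|$ for the area of $\om$ and, when
$\om$ is convex, $L(\pa\om)$ for its perimeter and $N(\om)=L^2(\pa\om)/|\om|$ for its isoperimetric ratio.

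\begin{remark}\label{weak}
Our solutions are also weak $H^1_0(\om)$ solutions. Indeed, let $v\in C^2(\om)\cap C^0(\ov\om)$ vanish on
$\pa\om$ and have bounded Laplacian. Then $v_\varepsilon=\operatorname{sign}(v)(|v|-\varepsilon)^+$ is Lipschitz
with compact support in $\om$, and $\ino|\nabla v_\varepsilon|^2=-\ino v_\varepsilon\Delta v$ stays bounded as
$\varepsilon\to0^+$. Hence $v\in H^1_0(\om)$.
\end{remark}

\subsection{Existence of supercritical solutions on thin domains}

On smooth multiply connected domains, solutions exist for every $\lm\notin 8\pi\mathbb N$ for topological
reasons \cite{DJLW}, \cite{CL}. On a disk there are none for $\lm\geq8\pi$. Domains on which $P(8\pi,\om)$
is solvable are said to be of second kind, see \cite{clmp2}, \cite{CCL}, \cite{BM}. Examples are long
rectangles \cite{clmp1} and smooth domains of area $\pi$ lying in a strip of width less than
$\pi/(2\sqrt e)$ \cite{Ni}. Bartolucci and De Marchis \cite{BDM} proved that on thin domains solutions persist
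far beyond $8\pi$. Our purpose is to give a short proof of that result, which is Corollary \ref{cor} below.

Let $h$ be the torsion function of $\om$, that is, $-\Delta h=1$ in $\om$ and $h=0$ on $\pa\om$. Set
$$
\tau=\max_{\ov\om}h,\qquad\qquad \lm_\om=\frac{|\om|}{e\,\tau}.
$$

\begin{theorem}\label{main}
Let $\om$ be admissible. For every real $\lm\leq\lm_\om$ the problem $P(\lm,\om)$ has a solution $u_\lm$, with
$0\leq u_\lm\leq1$ if $\lm\geq0$. Moreover:

{\rm (a)} If $\{\rho^2x^2+y^2<\beta_-^2\}\subset\om\subset\{\rho^2x^2+y^2\leq\beta_+^2\}$, with $\rho>0$ and
$c=\beta_-^2/\beta_+^2$, then
$$
\lm_\om\geq\frac{2\pi c\,(1+\rho^2)}{e\,\rho}.
$$

{\rm (b)} If $\om$ is convex, then
$$
\lm_\om\geq\frac{N(\om)-24}{2e}.
$$
In particular $\lm_\om>8\pi$ as soon as $N(\om)\geq161$.
\end{theorem}

\begin{corollary}[{\cite[Theorem 1.7]{BDM}}]\label{cor}\mbox{}

{\rm (a)} Fix $c\in(0,1]$. There are numbers $0<\un\rho_*(c)<\ov\rho_*$ and thresholds
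$\un\lm_{\rho,c}<\lm_{\rho,c}<\ov\lm_\rho$ such that $P(\lm,\om)$ is solvable whenever
$0<\rho\leq\un\rho_*(c)$, $\lm\leq\lm_{\rho,c}$, and $\om$ is a simple domain as in Theorem \ref{main}{\rm (a)}.
The functions $\un\lm_{\rho,c}$ and $\ov\lm_\rho$ decrease strictly in $\rho$, equal $8\pi$ at
$\un\rho_*(c)$ and $\ov\rho_*$ respectively, and satisfy
$\un\lm_{\rho,c}\simeq\frac{4\pi c}{(8-c)\rho}$, $\ov\lm_\rho\simeq\frac{11\pi}{16\rho}$ as $\rho\to0^+$.

{\rm (b)} There are a number $\bar N>4\pi$ and thresholds $\un\Lambda_N<\lm_N<\ov\Lambda_N$ such that
$P(\lm,\om)$ is solvable whenever $\om$ is a bounded convex domain with $N=N(\om)\geq\bar N$ and $\lm\leq\lm_N$.
The functions $\un\Lambda_N$ and $\ov\Lambda_N$ increase strictly in $N$, $\un\Lambda_{\bar N}=8\pi$, and
$\un\Lambda_N=\frac{\pi^2N}{496}+O(1)$, $\ov\Lambda_N=\frac{33\sqrt3N}{16\pi}+O(1)$ as $N\to+\infty$.
\end{corollary}

\begin{remark}
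The quantities $\ov\lm_\rho$ and $\ov\Lambda_N$ only locate the end of the interval of existence being
asserted. They are not non existence thresholds. We check in the Appendix that, on each domain, $\lm_\om$
also exceeds every value of $\lm$ actually reached by the construction in \cite[\S 3]{BDM}.
\end{remark}

\begin{remark}
The orders of growth $1/\rho$ and $N$ are optimal. On the ellipse $\{\rho^2x^2+y^2<1\}$ the Pohozaev identity
excludes solutions with $\lm\geq4\pi(1+\rho^2)/\rho$, see \cite{clmp1} and \cite[Remark 1.9]{BDM}. This value is
exactly $2e\lm_\om$. Our constants are not claimed to be optimal. For instance, at the single value $\lm=8\pi$
the criterion of \cite{Ni} allows wider strips than our estimates do.
\end{remark}

The proof in \cite{BDM} goes through the Gelfand problem $-\Delta u=\mu e^u$. Sub- and supersolutions modelled on
Liouville's formula are optimized over a parameter, the mass $\mu\ino e^u$ is estimated from both sides, and
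a continuity argument in $\mu$ fills the interval of values of $\lm$. Convex domains are reduced to this case by
John's theorem, together with estimates for the area and the perimeter of the inscribed ellipse.

We need none of these steps, because we work with $P(\lm,\om)$ itself at the given $\lm$.
For $0\leq\lm\leq\lm_\om$ the argument consists of two observations:

\smallskip
\noindent(-) if $0\leq\omega\leq e/|\om|$, the solution of $-\Delta u=\lm\omega$ which vanishes on $\pa\om$
satisfies $0\leq u\leq1$;

\noindent(-) if $0\leq u\leq1$, the density $\omega=e^u/\ino e^u$ satisfies $0\leq\omega\leq e/|\om|$.
\smallskip

\noindent Schauder's theorem then provides a solution.

The ingredients are classical. Rewriting a nonlocal problem as a fixed point equation for the Green operator is
a standard way of treating small masses, see for example Krzywicki and Nadzieja \cite{KN}. The number $1/(e\tau)$
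is Bandle's lower bound for the extremal parameter of the Gelfand problem, see \cite{Ba} and the account in
\cite{KM}. The bound for $\tau$ on subsets of a strip and inequality \eqref{poincare} below are well known,
see \cite{HLP}. The torsion function of the ellipse also appears in \cite[\S 6]{BDM}, as a barrier and as the
leading term of an expansion for bounded $\lm$. What we add is the observation that the mass only has to be small
compared with $|\om|/\tau$, and that on thin domains this already covers the whole supercritical range of \cite{BDM}.

\subsection{Non degeneracy and uniqueness on thin domains}

The results of this subsection are not used in the existence proof. They show that the shorter route loses no
information about the solutions. The density and the energy associated with $u$ are
$$
\omega(u)=\frac{e^u}{\ino e^u},\qquad\qquad\mathcal E(u)=\frac12\ino\omega(u)\,G[\omega(u)],
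$$
where $G$ is the inverse of $-\Delta$ with Dirichlet boundary conditions.

\begin{proposition}\label{nondeg}
Let $\om$ be admissible and $0\leq\lm\leq\lm_\om$. Then $u_\lm$ is the only solution of $P(\lm,\om)$ with values
in $[0,1]$, and the second variation of $F_\lm$ at $u_\lm$ is coercive on $H^1_0(\om)$.
The map $\lm\mapsto u_\lm$ is continuous from $[0,\lm_\om]$ to $C^0(\ov\om)$.
\end{proposition}

\begin{theorem}\label{unique}
Given $\ov\lm,\ov E>0$, there is $\Lambda_0=\Lambda_0(\ov\lm,\ov E)$ with the following property. If $\om$ is admissible
and $\lm_\om\geq\Lambda_0$, then for each $\lm\leq\ov\lm$ at most one solution of $P(\lm,\om)$ satisfies
$\mathcal E(u)\leq\ov E$.
\end{theorem}

For the domains of Corollary \ref{cor}, non degeneracy and uniqueness at bounded energy are due to
\cite[Proposition 4.1 and Theorem 1.19]{BDM}. We follow the plan used there, namely a bound on $\|u\|_\infty$
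followed by a Poincar\'e inequality, but we replace the blow-up analysis by the Moser--Trudinger inequality.
The results of \cite{BDM} on multiplicity and on the entropy are not discussed here.

\subsection{An open problem}

What is the supremum of those $k$ for which $P(\lm,\om)$ is solvable for all $\lm\leq k|\om|/\tau$ on every
bounded convex domain? Theorem \ref{main} and the example of the disk place it in $[1/e,2]$.

\medskip

Section \ref{s2} contains the complete proofs of Theorem \ref{main} and Corollary \ref{cor}.
Proposition \ref{nondeg} and Theorem \ref{unique} are proved in section \ref{s3}. The Appendix compares our
solutions with those of \cite{BDM}.

\section{Existence of solutions on thin domains}\label{s2}

We use Schauder's theorem in the following form \cite[Corollary 11.2]{GT}: a continuous map of a nonempty closed
convex subset of a Banach space into itself has a fixed point, provided its image is relatively compact.

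We also need the textbook properties of the Green operator on $X=C^0(\ov\om)$. We recall how they are obtained,
to make clear that no smoothness of $\pa\om$ is involved. With $D=\operatorname{diam}\om$, put
$$
\Gamma f(z)=\frac1{2\pi}\ino\log\frac{D}{|z-z'|}\,f(z')\,dz',\qquad f\in X,
$$
and let $G[f]$ be $\Gamma f$ minus the harmonic extension of $\Gamma f|_{\pa\om}$. By
\cite[Lemmas 4.1 and 4.2]{GT}, $\Gamma$ is bounded from $X$ to $C^1(B)$ for any closed disk $B\supset\ov\om$, and
$-\Delta\Gamma f=f$ classically in $\om$ if $f\in X\cap C^1(\om)$. If $f\geq0$, then $\Gamma f$ is nonnegative and
superharmonic in $\om$. The Arzel\`a--Ascoli theorem and the maximum principle therefore give:

\smallskip
\noindent G-(i) $G:X\to X$ is linear and compact, $G[f]\in C^1(\om)$, and $G[f]=0$ on $\pa\om$;

\noindent G-(ii) if $f\in X\cap C^1(\om)$, then $G[f]\in C^2(\om)$ and $-\Delta G[f]=f$, so that $h=G[1]$;

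\noindent G-(iii) if $f\geq0$, then $0\leq G[f]\leq\Gamma f$.
\smallskip

\noindent Apply G-(iii) to $f$ and to $\|f\|_\infty-f$, and use Fubini's theorem. With
$\kappa=\max_{\ov\om}\Gamma1$ we get
\begin{equation}\label{green}
0\leq G[f]\leq\tau\|f\|_\infty,\qquad\ino G[f]\leq\kappa\ino f\qquad\mbox{for }f\geq0.
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}: existence]
For $M\geq1$ define
$$
K_M=\Big\{\omega\in X\,:\,0\leq\omega\leq\frac M{|\om|},\ \ino\omega=1\Big\},\qquad
T(\omega)=\frac{e^{\lm G[\omega]}}{\ino e^{\lm G[\omega]}}.
$$
The set $K_M$ is nonempty, closed, bounded and convex. By G-(i), $T$ is continuous and $T(K_M)$ is relatively
compact. Each $T(\omega)$ is positive and has integral $1$. So $T$ maps $K_M$ into itself provided that
$T(\omega)\leq M/|\om|$ for all $\omega\in K_M$.

If $0\leq\lm\leq\lm_\om$, take $M=e$. By \eqref{green},
\begin{equation}\label{key}
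0\leq\lm G[\omega]\leq\frac{\lm\,e\,\tau}{|\om|}\leq1.
\end{equation}
Hence the numerator of $T(\omega)$ is at most $e$ and its denominator is at least $|\om|$.

If $\lm<0$, take $M=e^{|\lm|\kappa/|\om|}$. The numerator is now at most $1$. By Jensen's inequality and
\eqref{green}, the denominator is at least $|\om|\exp\big(\frac{\lm}{|\om|}\ino G[\omega]\big)\geq|\om|/M$.

In both cases Schauder's theorem gives $\omega\in K_M$ with $T(\omega)=\omega$. Put $u_\lm=\lm G[\omega]$.
By G-(i), $\omega=e^{u_\lm}/\ino e^{u_\lm}$ belongs to $C^1(\om)$, so $u_\lm$ solves $P(\lm,\om)$ by G-(ii).
For $\lm\geq0$, the bound $0\leq u_\lm\leq1$ is \eqref{key}.
\end{proof}

In the next two proofs we use the maximum principle in this form: if $q$ is a polynomial with $-\Delta q=1$
and $q\geq0$ on $\ov\om$, then $h\leq q$.

\begin{proof}[Proof of Theorem \ref{main}{\rm (a)}]
The choice $q=\frac{\beta_+^2-\rho^2x^2-y^2}{2(1+\rho^2)}$ gives $\tau\leq\frac{\beta_+^2}{2(1+\rho^2)}$.
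The inner ellipse gives $|\om|\geq\pi\beta_-^2/\rho$. The claim follows by division.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}{\rm (b)}]
Choose coordinates so that $(0,0)$ and $(D,0)$ are the ends of a diameter of $\ov\om$. Let $y_-\leq0\leq y_+$ be
the extreme values of $y$ on $\ov\om$, and let $w=y_+-y_-$. Since $D$ is the diameter,
$\ov\om\subset[0,D]\times[y_-,y_+]$ and $w\leq D$. We have
$$
\tau\leq\frac{w^2}8,\qquad|\om|\geq\frac{Dw}2,\qquad L(\pa\om)\leq2(D+w).
$$
The first inequality follows from $q=\frac12(y_+-y)(y-y_-)$. The second holds because $\ov\om$ contains two
triangles on opposite sides of the diameter, with base $D$ and heights $y_+$ and $-y_-$. The third is the
monotonicity of the perimeter of convex sets under inclusion. Therefore $\lm_\om\geq4D/(ew)$, and
\[
N(\om)\leq\frac{8(D+w)^2}{Dw}=\frac{8D}w+16+\frac{8w}D\leq2e\lm_\om+24.\qedhere
\]
\end{proof}

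\begin{proof}[Proof of Corollary \ref{cor}]
It only remains to name the constants. For (a) take
$$
\un\lm_{\rho,c}=\frac{4\pi c}{(8-c)\rho},\quad\lm_{\rho,c}=\frac{2\pi c}{3\rho},\quad
\ov\lm_\rho=\frac{11\pi}{16\rho},\quad\un\rho_*(c)=\frac c{2(8-c)},\quad\ov\rho_*=\frac{11}{128}.
$$
These are ordered as required, since $\frac4{8-c}\leq\frac47<\frac23<\frac{11}{16}$ and
$\un\rho_*(c)\leq\frac1{14}<\frac{11}{128}$. As $e<3$, Theorem \ref{main}(a) gives $\lm_{\rho,c}<\lm_\om$.
For (b) take
$$
\un\Lambda_N=\frac{\pi^2N}{496}\ <\ \lm_N=\frac N6\ <\ \ov\Lambda_N=\frac{33\sqrt3N}{16\pi},\qquad
\bar N=\frac{3968}\pi.
$$
Theorem \ref{main}(b) gives $\lm_N\leq\lm_\om$ whenever $N\geq72/(3-e)$, and $72/(3-e)<256<\bar N$.
\end{proof}

\section{The linearized problem and a uniqueness result}\label{s3}

Let $\sigma_1$ be the first eigenvalue of $-\Delta$ on $H^1_0(\om)$, with eigenfunction $\varphi_1>0$.
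By Remark \ref{weak} we have $h\in H^1_0(\om)$, so $\ino\varphi_1=\sigma_1\ino h\varphi_1<\sigma_1\tau\ino\varphi_1$.
Thus
\begin{equation}\label{poincare}
\sigma_1\tau>1.
\end{equation}
The second variation of $F_\lm$ at a bounded function $v\in H^1_0(\om)$ is
\begin{equation}\label{second}
F_\lm''(v)[\varphi,\varphi]=\ino|\nabla\varphi|^2-
\lm\left[\ino\omega(v)\varphi^2-\Big(\ino\omega(v)\varphi\Big)^2\right].
\end{equation}

\begin{lemma}\label{convex}
Let $\lm\geq0$ and $m>0$ satisfy $\lm e^m\tau\leq|\om|$. Then $F_\lm''(v)$ is coercive for every $v\in H^1_0(\om)$
with $0\leq v\leq m$, and $P(\lm,\om)$ has at most one solution with values in $[0,m]$.
\end{lemma}

\begin{proof}
For such $v$ we have $\lm\omega(v)\leq\lm e^m/|\om|\leq1/\tau$. Hence
$$
F_\lm''(v)[\varphi,\varphi]\geq\ino|\nabla\varphi|^2-\frac1\tau\ino\varphi^2\geq
\Big(1-\frac1{\sigma_1\tau}\Big)\ino|\nabla\varphi|^2,
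$$
and the constant is positive by \eqref{poincare}. If $u\neq v$ were two solutions with values in $[0,m]$, then
$g(t)=F_\lm(u+t(v-u))$ would satisfy $g'(0)=g'(1)=0$ and $g''>0$ on $[0,1]$, which is impossible.
\end{proof}

\begin{proof}[Proof of Proposition \ref{nondeg}]
The first two claims are Lemma \ref{convex} with $m=1$. By G-(i), the family
$\{u_\lm:0\leq\lm\leq\lm_\om\}$ is relatively compact in $X$. If $\lm_n\to\lm$, every limit point $u$ of
$u_{\lm_n}$ satisfies $u=\lm G[\omega(u)]$ and $0\leq u\leq1$. It is therefore a solution, and so $u=u_\lm$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{unique}]
The bracket in \eqref{second} is nonnegative by the Cauchy--Schwarz inequality. Hence for $\lm\leq0$ the last step in the
proof of Lemma \ref{convex} applies to any two solutions. For $\lm>0$ we use two classical inequalities, in which
$C_1$ and $C_2$ are absolute constants:
$$
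\ino e^{4\pi v^2}\leq C_1|\om|\quad\mbox{if }v\in H^1_0(\om),\ \|\nabla v\|_2\leq1;\qquad
\|G[f]\|_\infty\leq C_2|\om|^{1/2}\|f\|_2.
$$
The first is Moser's \cite{Mo}. The second is \cite[Theorem 8.16]{GT} when $|\om|=1$, and follows in general
by scaling.

Let $u$ be a solution with $0<\lm\leq\ov\lm$ and $\mathcal E(u)\leq\ov E$. Then $u\geq0$ and
$\ino|\nabla u|^2=2\lm^2\mathcal E(u)\leq a$, where $a=2\ov\lm^2\ov E$.
Since $2u\leq4\pi u^2/a+a/(4\pi)$, we obtain
$$
\|\omega(u)\|_2^2\leq\frac1{|\om|^2}\ino e^{2u}\leq\frac{C_1e^{a/(4\pi)}}{|\om|}.
$$
Consequently $u=\lm G[\omega(u)]\leq m$, where $m=\ov\lm\,C_2\sqrt{C_1}\,e^{a/(8\pi)}$ does not depend on $\om$.
Lemma \ref{convex} applies as soon as $\lm_\om\geq\Lambda_0:=\ov\lm e^{m-1}$.
\end{proof}

\section{Appendix}

\subsection{Comparison with the solutions of \cite{BDM}}
Nothing above depends on this comparison. After a rigid motion and a dilation, which leave $\lm_\om$ unchanged, every
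solution constructed in \cite[\S 3]{BDM}, for either part of Corollary \ref{cor}, has the following form.
The domain lies in $\{\rho^2x^2+y^2\leq1\}$ with $\rho\leq\frac18$, the function $u$ vanishes on $\pa\om$, and
$$
-\Delta u=\mu e^u,\qquad0<\mu\leq\frac{(1+\rho^2)^2}2,\qquad0\leq u\leq2\log\frac4{3-\rho^2}<1.
$$
It solves $P(\lm,\om)$ with $\lm=\mu\ino e^u$. We claim that $\lm<\lm_\om$ and $u=u_\lm$.

Let $m=\max u$. By \eqref{green} and the bound $\tau\leq\frac1{2(1+\rho^2)}$,
$$
me^{-m}\leq\mu\tau\leq\frac{1+\rho^2}4\leq\frac{65}{256}<0.254<e^{-1-1/e}.
$$
Since $te^{-t}$ is increasing on $[0,1]$, it follows that $m<1/e$. Hence
$$
\lm\leq\mu\tau e^m\,\frac{|\om|}\tau<\frac{|\om|}{e\tau}=\lm_\om,
$$
and Proposition \ref{nondeg} gives $u=u_\lm$.

\end{document}
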